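\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=.8in,vmargin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Wilf classes and growth rates of restricted growth function patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restricted growth functions (RGFs) encode set partitions as words. Two RGFs are Wilf-equivalent if, for every $n$, they are avoided by equally many RGFs of length $n$. Several infinite families of equivalences are known, and the patterns of length at most seven have been classified. We prove that the number of Wilf classes of patterns of length $k$ is $B_k^{1-o(1)}$, where the Bell number $B_k$ counts all the patterns. The same estimate follows for Wilf equivalence refined by any of the statistics of Wachs and White. We also determine, for every pattern, the number of its avoiders to within an exponential factor.
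\end{abstract}

\section{Introduction}

Pattern avoidance in set partitions has received steady attention, both with and without statistics; see \cite{BS,C,GP,JM,Kl,Sa}. A recurring theme is that different patterns can be avoided by equally many partitions. Sagan~\cite{Sa} asked whether the first examples were isolated, and Jel\'inek and Mansour~\cite{JM} constructed several infinite families of them. Campbell et al.~\cite{C} found families which also respect statistics. Our aim is to measure how far such coincidences can go.

We first fix terminology. A word $w=w_1\dots w_n$ of positive integers is a {\em restricted growth function} (RGF) if $w_1=1$ and each later letter exceeds the maximum of the earlier ones by at most one. Grouping the positions that carry the same letter gives a bijection from the set $R_n$ of these words to the partitions of $[n]=\{1,\dots,n\}$. So $\#R_n$ is the Bell number $B_n$. To {\em standardize} a word is to relabel its letters $1,2,\dots$ in an order-preserving way. An RGF $w$ {\em contains} the RGF $v$ if some subword of $w$ standardizes to $v$, and {\em avoids} $v$ otherwise. For example, $1213231$ encodes $137/25/46$. It contains $1212$ because of the subword $2323$, and it avoids $1112$.

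Let $R_n(v)$ be the set of RGFs of length $n$ avoiding $v$. Patterns $v,v'$ are {\em Wilf-equivalent} if $\#R_n(v)=\#R_n(v')$ for all $n$. Let $W_k$ be the number of equivalence classes in $R_k$. Sagan~\cite{Sa} treated $k=3$, and Jel\'inek and Mansour~\cite{JM} carried the classification to $k=7$, obtaining
$$
W_1,\dots,W_7=1,\ 1,\ 2,\ 5,\ 21,\ 114,\ 617.
$$
New equivalences lower the upper bound on $W_k$. A lower bound requires proving that patterns are inequivalent, and these values rely on computer enumeration for that step. We know of no earlier asymptotic estimate for $W_k$. Here is our main result.

\begin{thm}\label{main}
For every $\epsilon>0$ and all large $k$, the sequences $(\#R_n(v))_{k\le n\le(1+\epsilon)k}$ take at least $k^{(1-\epsilon)k}$ different values as $v$ ranges over $R_k$. Since $W_k\le B_k\le k^k$, it follows that
$$
W_k=B_k^{1-o(1)}.
$$
\end{thm}

Following Dokos et al.~\cite{D}, Campbell et al.~\cite{C} call two patterns {\em $\mathrm{st}$-Wilf-equivalent} if the statistic $\mathrm{st}$ has the same distribution on their avoidance classes for every $n$. This refines Wilf equivalence, so we have the following consequence.

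\begin{cor}
If $\mathrm{st}$ is any of the statistics $\mathrm{lb},\mathrm{ls},\mathrm{rb},\mathrm{rs}$ of Wachs and White~\cite{WW}, then $R_k$ splits into $B_k^{1-o(1)}$ classes under $\mathrm{st}$-Wilf equivalence.\qed
\end{cor}

By contrast, the rough size of $R_n(v)$ depends on a single integer. The {\em initial run} of $v$ is its longest increasing prefix. Delete it, and let $d(v)$ be the least number of factors without repeated letters into which the rest can be cut. Only $v=12\dots k$ has $d(v)=0$, and its avoiders are the partitions with fewer than $k$ blocks.

\begin{thm}\label{growth}
If $d=d(v)\ge1$, then there are constants $c_1,c_2>0$ such that, for all $n\ge1$,
$$
c_1^n\,n^{(1-1/d)n}\le\#R_n(v)\le c_2^n\,n^{(1-1/d)n}.
$$
\end{thm}

This is an RGF version of the Stanley--Wilf theorem of Marcus and Tardos~\cite{MT}. We deduce it from the corresponding theorem of Gunby and P\'alv\"olgyi~\cite{GP} for Klazar's notion of containment.

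The idea behind Theorem~\ref{main} is as follows. The number of old letters that can be inserted at a given place in an RGF is the maximum reached so far. So the generating function for the RGFs containing $v$ has poles at the running maxima of $v$, and these act as a clock. Words containing two copies of $v$ which differ in just one letter $a$ contribute an additional pole at the clock reading of each occurrence of $a$. We construct many patterns for which these contributions can be separated and read off. Inclusion-exclusion over overlapping occurrences is in the spirit of Goulden and Jackson~\cite{GJ}, and counts just above the length of a permutation pattern were studied by Ray and West~\cite{RW}.

Section~\ref{sgr} proves Theorem~\ref{growth} and is independent of what follows. Section~\ref{sie} gives the inclusion-exclusion formula, and Section~\ref{sfam} constructs the patterns. The basic estimate is in Section~\ref{sce}, and it is applied to generating functions in Section~\ref{sgf}. We prove Theorem~\ref{main} in Section~\ref{spf} and close with some open problems.

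\section{Growth rates}\label{sgr}

A partition contains $\pi$ in {\em Klazar's sense} if its restriction to some subset is order-isomorphic to $\pi$. We need two known results.

\begin{thm}[\cite{GP}]\label{gp}
Let $d\ge1$, and let $\pi$ be the partition whose blocks are the sets of positions of equal letters in $\tau_0\tau_1\dots\tau_d$, where the $\tau_i$ are permutations of one finite set. For some constant $c$, at most $c^nn^{(1-1/d)n}$ partitions of $[n]$ avoid $\pi$ in Klazar's sense.\qed
\end{thm}

\begin{thm}[\cite{FG}]\label{fg}
Given $d$ and $t$, there is an integer $n_0$ such that every linear order on $[n_0]^{d+1}$ is lexicographic, up to permuting and reversing coordinates, on some subgrid $X_0\times\dots\times X_d$ with all $\#X_i=t+1$.\qed
\end{thm}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $t=\lfloor n/d\rfloor$, and follow the increasing word of length $n-(d-1)t$ by $d-1$ permutations of $[t]$. Every pattern $v'$ in such an RGF has $d(v')<d$. So $\#R_n(v)\ge t!^{d-1}$, which gives the lower bound.

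For the upper bound, let $t=\max v$. Then $v$ is a subword of $12\dots t\,\si_1\dots\si_d$ for some permutations $\si_i$ of $[t]$. Take $n_0$ from Theorem~\ref{fg}, let $\tau_i$ list the points of $[n_0]^{d+1}$ in weakly increasing order of coordinate $i$, and form $\pi$ as in Theorem~\ref{gp}. It suffices to show that $w$ contains $v$ whenever its partition contains $\pi$ in Klazar's sense.

A copy of $\pi$ identifies the grid points with distinct letters of $w$, and so orders them. Pass to a lexicographic subgrid, with leading coordinate $c$. Choose points $z_1,\dots,z_t,z_*$ in it as follows. Their coordinates in direction $c$ make $z_1<\dots<z_t<z_*$ as letters. Their other coordinates put $z_*$ before $z_1,\dots,z_t$ in each $\tau_i$ with $i\ne c$, and make $z_1,\dots,z_t$ appear in these $d$ words in the orders $\si_1,\dots,\si_d$. The first occurrences of $z_1,\dots,z_t$ in $w$ are in increasing order and precede every $z_*$. Hence $w$ contains $12\dots t\,\si_1\dots\si_d$.
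\end{proof}

\section{An inclusion-exclusion formula}\label{sie}

Each position of an RGF is either a {\em first occurrence} of its letter or a {\em repeat}. A set $Z$ of positions of $w$ is {\em closed} if, along with any repeat, it contains the first occurrence of the same letter. The subword on $Z$ then standardizes to an RGF $w_Z$. A position is {\em removable} if it is a repeat or its letter occurs only once.

The closed sets are the order ideals of a poset whose maximal elements are the removable positions. By M\"obius inversion, any function $f$ on RGFs satisfies $f(w)=\sum_Z\tilde f(w_Z)$, where $Z$ runs over the closed sets and
\begin{equation}\label{mob}
\tilde f(u)=\sum_X(-1)^{\#X}f(u-X).
\end{equation}
Here $X$ runs over the sets of removable positions of $u$, and $u-X$ is the standardization of what remains. Put $M_p(u)=\max\{u_1,\dots,u_p\}$ and define the formal series in $1/y$
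$$
P_u(y)=\prod_{p=1}^{|u|}\frac1{y-M_p(u)},\qquad \hat f(y)=\sum_u\tilde f(u)P_u(y).
$$

\begin{lem}\label{bell}
We have
$$
\sum_{w\in R_n}f(w)=\sum_t\binom ntB_{n-t}\,[y^{-t}]\hat f(y).
$$
\end{lem}
\begin{proof}
Fix $u$ and count the pairs $(w,Z)$ with $w_Z=u$. Choose the $t$ positions of $w$ whose letters appear in $Z$, and partition the other $n-t$ positions arbitrarily. The word on the $t$ positions arises from $u$ by inserting, after each position $p$, any word on $M_p(u)$ letters. This can be done in $[y^{-t}]P_u$ ways.
\end{proof}

An {\em occurrence} of $v\in R_k$ in $u$ is an increasing map $\al:[k]\to[|u|]$ such that $u_{\al(p)}=\ph(v_p)$ for an increasing {\em letter map} $\ph$. Call $u$ {\em covered} if each removable position lies in some occurrence. The functions $f$ that we will use are unchanged by deleting a removable position which lies in no occurrence. For them, the terms of~\eqref{mob} cancel in pairs unless $u$ is covered.

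\section{A family of patterns}\label{sfam}

\subsection{The construction}

Fix $0<\theta<1/50$ and let $k$ be large. Implied constants may depend on $\theta$. Set
$$
\la=\lceil\log_2k\rceil,\quad L=\la^5,\quad \rho=\lceil\la^{1/4}\rceil,\quad
r=\lceil k^\theta\rceil,\quad N=\lceil r^{2/3}\rceil,\quad D=r^2,\quad s=r^5.
$$
Let $b$ be the largest multiple of $s$ with $rsb\le(1-\theta)k$, and put $m=sb$ and $J=\la mN$. Let $K$ be the largest multiple of $L+1$ not exceeding $k/(mN\sqrt\la)$.

A {\em code} is a word $1212c_1\dots c_\la$ with all $c_t\in\{1,2\}$. The codes inserted below are distinct, and are the same for all our patterns. Each pattern is a concatenation of {\em cells}. A cell begins with a first occurrence, called its {\em head}. The cells form three zones.

\begin{enumerate}
\item {\bf The text.} The first cell is $12\dots(D+1)$. Each later text cell consists of a head, then $s$ {\em variable letters}, then $D$ new letters. The variable letters are split into groups of $L$, the last possibly shorter, and a code precedes each group. The final $D$ letters of any text cell form a {\em long run}.

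In the $b$ cells after the first, the {\em birth cells}, the variable letters are new. This defines the $m$ variable letters, and the $g$th one in a birth cell has {\em rank} $g$. The remaining text cells are grouped into $rs$ {\em windows} of $b/s$ cells each, labeled $(1,1),\dots,(1,s),(2,1),\dots,(r,s)$ from left to right. Window $(t,g)$ contains the $b$ variable letters of rank $g$, once each and in any order.

\item {\bf The address zone.} There are $3mNK/(L+1)$ cells. Each consists of a head, a code, at most one variable letter, and $L$ new letters. In the middle third of the zone, one cell in every $K/(L+1)$ receives a variable letter, at equal spacing. Read from left to right, these list the variable letters in increasing order, $N$ times over.

\item {\bf The tail.} Let $m_0$ be the head of the first address cell. Letters up to $m_0$ are {\em low}, and the others are {\em high}. A low letter which is not variable is {\em heavy}. The tail is one cell. After its head it lists, in weakly increasing order, $2D$ copies of each heavy letter other than $1$ and $2$ and $\rho$ copies of each high letter. Codes are inserted just after the head and throughout the list, cutting it into stretches of between $1$ and $2L$ letters. Further copies of $3$ bring the length of the pattern to exactly $k$.
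\end{enumerate}

The padding is possible because, without it, the length is $rm+o(k)$. Let $\cF\subseteq R_k$ be the set of these patterns. The only freedom is in the windows, so $\#\cF=b!^{rs}$. The numbers $M_p=M_p(v)$ and $Y=\max v$ are the same for all $v\in\cF$, and
$$
m_0\sim m\sim(1-\theta)k/r,\qquad Y\sim 3k/\sqrt\la,\qquad K=r^{1/3+o(1)},\qquad J=kr^{-1/3+o(1)}.
$$
Write $v=v^Tv^E$, where $v^T$ is the text, and factor $P_v=P^TP^E$ accordingly. We will use the following properties.

\begin{enumerate}
\item[(F1)] Heavy letters occur at least $2D$ times, and other letters at most $r+N+1$ times. Every letter has $\rho$ repeats outside the address zone. We fix such repeats and call them {\em designated}.
\item[(F2)] A factor of $v$ which standardizes to one of the codes is that code, in its own position. Indeed, a factor $xzxz$ with $x\ne z$ can only use the letters $1$ and $2$.
\item[(F3)] A factor containing at most $4h$ codes, where $h\ge1$, has length $O(Lh+D)$. Its length is $O(Lh)$ if it meets no long run.
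\end{enumerate}

If a variable letter $a$ occurs at index $p$ in the address zone, call $M_p-1$ a {\em site} of $a$. The $mN$ sites form an arithmetic progression with difference $K$ inside $[Y/4,3Y/4]$. Let $H_a(y)=\prod(y-\si)$, the product being over the $N$ sites $\si$ of $a$.

\subsection{Comparing two occurrences}

Fix $v\in\cF$. An {\em extension of type $(i,j)$} is a pair $(u,\al)$, where $u\in R_{k+j}$ has maximum $Y+i$ and $\al$ is an occurrence of $v$ in $u$. The $j$ positions outside the image of $\al$ are {\em extra}. The $i$ letters outside the image of its letter map are {\em surplus}, and clearly $i\le j$. The {\em slot} of an extra position is the number of positions $\al(p)$ before it. By a code in $u$ we mean the image under $\al$ of a code.

The codes keep two occurrences in step, much as synchronization strings do in coding theory~\cite{HS}.

\begin{lem}\label{sync}
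Let $\al,\be$ be occurrences of $v$, or of $v^E$, in a word, and suppose $\al(p)\ne\be(p)$. Then some interval containing $\al(p)$ and $\be(p)$ has $h\ge|\al(p)-\be(p)|$ extra positions and contains at most $2h$ codes.
\end{lem}
\begin{proof}
Suppose $\be(p)<\al(p)$, the other case being symmetric. Put $\al(0)=\be(0)=0$ and let $p_0<p$ be maximal with $\be(p_0)\ge\al(p_0)$. Let $I=(\al(p_0),\al(p)]$ have $h$ extra positions, so that $\#I=p-p_0+h$. The positions $\be(t)$ for $p_0<t\le p$ lie in $I$ and miss exactly $h$ of its elements. In particular, $\al(p)-\be(p)\le h$.

Suppose a code in $I$ has no missed position and is not interrupted by an extra one. Then it is also the image under $\be$ of a factor. This is a different factor, since $\be(t)<\al(t)$ for $p_0<t\le p$, contradicting (F2). So $I$ contains at most $2h$ codes.
\end{proof}

Call an extension of type $(i,j)$ {\em tame} if it has the following two properties.
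\begin{enumerate}
\item[(T1)] Each extra repeat $z$ lies in an interval having $h$ extra positions and at most $4h$ codes, and $0\le u_z-v_p\le i$ for some $p$ within $2h$ of the slot of $z$.
\item[(T2)] For each surplus letter $x$, with at most one exception, there is a letter $a$ of $v$ such that at least $\rho$ extra repeats carry $x$ and have slots within $2j$ of designated repeats of $a$.
\end{enumerate}
If $u$ is covered, then every extension $(u,\al)$ is tame. For (T1), write $z=\be(p)$ and apply Lemma~\ref{sync}. For (T2), some occurrence sends a letter $a$ to $x$, and we take its images of the designated repeats of $a$.

\section{Counting extensions}\label{sce}

A complex number $y$ is {\em $j$-distant} if its distance from $[0,Y]$ is at least $(j+1)r^{1/4}$ and both $|y|$ and $|y-Y|$ are at least $Y/250$.

\begin{prop}\label{count}
Let $\ka\ge1$ be a constant, let $j\le2J$, and let $y$ be $j$-distant. Let $\Sigma$ be the sum of $|P_u(y)/P_v(y)|$ over a set of tame extensions with $j$ extra positions.
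\begin{enumerate}
\item[(a)] We have $\Sigma\le\ka^{-j}k^{O(1)}$.
\item[(b)] If each extension in the set has $i\ge2$, then $\Sigma\le\ka^{-j}k^{-\sqrt\rho}$.
\item[(c)] Suppose $j<D$. Suppose also that each extension in the set has at least $2r$ extra repeats whose slots are within $j$ of occurrences, in the windows, of at most two variable letters. Then $\Sigma\le\ka^{-j}k^{O(1)-8r/5}$.
\end{enumerate}
Here the implied constants may depend on $\ka$.
\end{prop}
\begin{proof}
Fix $i$. Put $M_0=0$ and $\omega_p=1/|y-M_p|$. Call a slot {\em inner} if it is in the address zone and more than $4J$ from both ends of that zone. For all other slots, $\omega_p=O(1/Y)$. Summing a harmonic series over the address zone gives $\sum_p\omega_p=O(\la)$.

\medskip\noindent{\em Bounding one term.} An extra position in slot $p$ has running maximum between $M_p$ and $M_p+j$. So it contributes a factor of at most $2\omega_p$ to $|P_u|$. The position $\al(p)$ has running maximum $M_p+d_p$ with $0\le d_p\le j$, and contributes at most $\omega_p\exp(2d_p\omega_p)$.

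Let $\ph$ be the letter map of $\al$. Then $d_p$ counts the surplus letters, and the letters $\ph(c)$ with $c>M_p$, that appear before $\al(p)$. Together, the surplus letters contribute $k^{O(i)}$ to $\prod_p\exp(2d_p\omega_p)$. If $\ph(c)$ is ever counted, then its first occurrence is extra, and it is counted only when $c-j\le M_p<c$. There are $O(\min(sj,k))$ such $p$ in the text, $O(j+L)$ in the address zone, and none in the tail. So it contributes at most
$$
\Lambda=\exp\big(O(1+\min(sj,k)/Y)\big).
$$
Note that $\Lambda=O(1)$ for $j\le\sqrt k$, and that $\Lambda=k^{o(1)}$ always. Thus $|P_u/P_v|$ is at most $k^{O(i)}$ times a product over the extra positions, in which a repeat in slot $p$ gives $2\omega_p$ and a first occurrence gives $2\Lambda\omega_p$.

\medskip\noindent{\em Encoding.} An extension is determined by its set of surplus letters and a string of symbols in each slot, where a repeat is recorded by its letter and a first occurrence by a star. Fix the surplus letters and the pairs $(x,a)$ in (T2), which can be done in $k^{O(i)}$ ways. Give a letter in slot $p$ the weight $2e^2\ka\omega_p$, and a star $\Lambda$ times this weight. For each pair $(x,a)$, give the letter $x$ a bonus factor $r^{1/10}$ in the slots within $2j$ of designated repeats of $a$. These slots are not inner.

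By (T1), a letter in slot $p$ exceeds by at most $j$ a letter of $v$ lying within $2j$ of $p$. For an inner slot this allows $O(j)$ letters. Indeed, the nearby letters of $v$ are $1$, $2$, a range of consecutive high letters, and cyclically consecutive variable letters; and the variable letters form intervals of length $s$ separated by gaps of length $D+1<s$. Any other slot allows $O(J)$ letters, since there are fewer than $J$ low letters. Hence the symbols allowed in any one slot have total weight at most $r^{-1/8}$.

\medskip\noindent{\em Crowded intervals.} Let $h_0=\lceil30/\theta\rceil$. Call an interval of slots {\em crowded} if it holds $h\ge h_0$ extra positions and has at most $\ka_1Lh$ slots, where $\ka_1$ is a large constant. A minimal subcover covers no slot more than twice. So the union of the crowded intervals is a disjoint union of intervals, each holding some number $h\ge h_0$ of extra positions in at most $2\ka_1Lh$ slots. The total weight of all possibilities for one such interval and its contents is at most
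$$
\sum_{h\ge h_0}k^2\binom{2\ka_1Lh+h}{h}r^{-h/8}\le\sum_{h\ge h_0}k^2r^{-h/10}\le1.
$$
All sets of such intervals therefore have total weight at most $e$.

Now consider a repeat in no crowded interval. By (F3), its value of $h$ in (T1) is either less than $h_0$, or less than $D$ with the slot within $O(LD)$ of a long run. We add up, over all slots, the weights of the symbols that can occur outside the crowded intervals.
\begin{itemize}
\item Letters with $h<h_0$ give $O((i+1)\la)$.
\item The $O(kLD/s)$ slots near long runs each allow $O(D(i+1))$ letters, giving $o(i+1)$.
\item Letters with a bonus give $O(i\rho jr^{1/10}/Y)=o(i+1)$.
\item Stars give $O(\Lambda\la)\le O(\la)+j$.
\end{itemize}
If the symbols in a slot have total weight $t\le1/2$, then the strings have total weight $1/(1-t)\le e^{2t}$. So all encodings together have weight at most $e^{2j}k^{O(i+1)}$. Dividing by the factor $(e^2\ka)^j$ and by the bonuses guaranteed by (T2), we find that the extensions of type $(i,j)$ contribute at most
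$$
\ka^{-j}\,k^{O(i+1)}\,r^{-\rho\max(i-1,0)/10}
$$
to $\Sigma$. Since $\rho\to\infty$, summing over $i$ proves (a) and (b).

For (c), choose the two variable letters in at most $k^2$ ways. Give a further bonus $k^{4/5}$ to every letter in the $O(rD)$ slots concerned. Each of these slots allows $O(D^2)$ letters, so the affected symbols have total weight $O(rD^3r^{1/10}k^{4/5}/Y)\le1/r$. The estimates above remain valid, and we now divide by a further $k^{8r/5}$.
\end{proof}

\section{Generating functions}\label{sgf}

\subsection{Doubling one letter}

The {\em low map} of an occurrence is the restriction of its letter map to the low letters. An occurrence is {\em standard} if it sends the heads of the text cells, and of the first address cell, to first occurrences. Let $f_0(w)$ be the number of low maps of standard occurrences of $v$ in $w$. For a variable letter $a$, let $f_a(w)$ be the number of unordered pairs of these low maps which differ only at $a$. If $\chi_v$ is the indicator function of containing $v$, define $g$ by
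\begin{equation}\label{decomp}
\chi_v=f_0-\sum_af_a+g.
\end{equation}

We will use the following observation twice. Take the leftmost occurrence with a given letter map $\ph$, and consider consecutive first occurrences $c,c+1,\dots,c+t$ in $v$. If one of them is sent to a first occurrence, then so are all the later ones. Therefore
\begin{equation}\label{heads}
\text{either $c+t$ is sent to a first occurrence, or those of $\ph(c),\dots,\ph(c+t)$ are all extra.}
\end{equation}
In particular, if $|w|<k+D$ then every low map comes from a standard occurrence.

\begin{prop}\label{noise}
Let $g_j=\sum_{|u|=k+j}\tilde g(u)P_u$. If $j\le J$ and $y$ is $2j$-distant, then
$$
|g_j(y)|\le e^{-2j}k^{-3r/2}|P_v(y)|.
$$
\end{prop}
\begin{proof}
For words of these lengths, $|g(w)|$ is at most $3k$ times the number of occurrences in $w$. An occurrence $\al$ survives in $u-X$ only if $X$ consists of extra positions. So~\eqref{mob} shows that $|\tilde g(u)|$ is at most $3k\,2^j$ times the number of occurrences in $u$. Also, $\tilde g(u)=0$ unless $u$ is covered. For $j\ge D$, the result now follows from Proposition~\ref{count}(a).

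Suppose $j<D$ and $\tilde g(u)\ne0$. It suffices to show that every extension $(u,\al)$ satisfies the hypothesis of Proposition~\ref{count}(c). Let $\ph$ be the letter map of $\al$. By (F1), the images of the heavy letters are exactly the letters occurring at least $2D$ times in $u$. So all low maps agree on the heavy letters.

Consider the pairs $(a,x)$ such that some low map sends the variable letter $a$ to $x\ne\ph(a)$. If there were at most one such pair, then each $u-X$ would have no low map, one low map, or two differing at one variable letter. In each case $g(u-X)=0$. So there are at least two pairs.

For a pair $(a,x)$, take an occurrence $\be$ sending $a$ to $x$. We claim that $\be(p)$ is extra for each of the $r$ indices $p$ of $a$ in the windows. Suppose $\be(p)=\al(p')$. Since the images of the heavy letters are fixed, $v_{p'}$ is a variable letter from the birth cell of $a$. Since $|p-p'|\le j<D$, it lies in the same cell as $p$, and so has the same rank as $a$. Thus $v_{p'}=a$, contradicting $x\ne\ph(a)$. The same reasoning shows that different pairs give disjoint sets of positions. This produces the $2r$ extra repeats.
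\end{proof}

\subsection{Cells}

Let $\ph_a$ and $\psi_a$ be the increasing maps of the positive integers whose images omit only $a+1$ and only $a$, respectively. Form the RGF $v^a$ from $\ph_a(v)$ by replacing every $a$ with $a\,(a+1)$. A cell $C$ of $v$ becomes a factor $C^a$ of $v^a$. A {\em piece} for $C^a$ is a word which begins with the same head, introduces the same new letters, and can replace $C^a$ to give an RGF. Let $G_C^a(y)=\sum y^{-|w|}$, summed over the pieces $w$ which have both $\ph_a(C)$ and $\psi_a(C)$ as subwords.

Define $\bar G_C^a$ to be a product over the positions of $C^a$. A position with running maximum $M$ gives $1/(y-M)$ if it is a first occurrence, $2/(y-M+2)$ if it is a repeat of $a$, and $1/(y-M+1)$ if it is any other repeat.

\begin{lem}\label{cell}
The series $G_C^a$ is a rational function with poles in $[0,Y+1]$. If $C$ is the tail, it equals $\bar G_C^a$. Otherwise, let $C^a$ have head $c$, length $\ell$, and $\ell_0$ repeats. Then for $|y-c|\ge\ell^2$ we have
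$$
G_C^a=\bar G_C^a\big(1+O(\ell_0/|y-c|)\big).
$$
\end{lem}
\begin{proof}
Scan a piece from left to right, matching the letters of $C^a$ greedily. The letter $a$ occurs at most once in $C$. When we reach it, we wait for either of $a,a+1$, and then for the other. This tests for both subwords at once.

An {\em event} is the arrival of an awaited letter or of a new letter, and the {\em history} is the sequence of events. An event preceded by an arbitrary string on $t$ skippable letters contributes $1/(y-t)$. The head and the string after the last event together contribute $1/(y-\max C^a)$. The histories in which every new letter is awaited give exactly $\bar G_C^a$, and in the tail there are no others.

Otherwise, the first unawaited new letter arrives while we are waiting for a repeat. So at most $2\ell_0\ell^{t-1}$ histories have $t\ge1$ unawaited new letters, and $t\le\ell$. Each gives $\ell+t$ factors of the form $(y-c)^{-1}(1+O(\ell/|y-c|))$, and hence has size $O(|\bar G_C^a|\,|y-c|^{-t})$. Summing over $t$ finishes the proof.
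\end{proof}

Let $S_a^v$ be the product of the $G_C^a$ over the text cells of $v$, and let $G_a$ be their product over the cells of $v^E$. Multiplying the estimates in the lemma gives
\begin{equation}\label{text}
S_a^v=2^rP^Ty^{-r-1}\exp(O(k/Y))\qquad\text{for }|y|\ge Y/500,
\end{equation}
where $\exp(O(k/Y))=k^{o(1)}$. The heads in the address zone are $L+1$ apart, and its cells have $\ell_0=O(\la)$. So we also get
\begin{equation}\label{addr}
G_a=\frac{y-m_0}{y-Y-1}\cdot\frac{2^NP^E}{H_a}\big(1+O(\la^2/L)\big)\qquad\text{for $0$-distant }y.
\end{equation}

An {\em ending} is a word which begins with $m_0+1$ and can be appended to an RGF of maximum $m_0$ to give an RGF. We use~\eqref{mob} and $P_w$ for endings, keeping the letters up to $m_0+1$ fixed. Let $\cA(w)=1$ if the ending $w$ has two occurrences of $v^E$ whose letter maps agree on the low letters with $\ph_a$ and $\psi_a$, respectively. Let $\cA(w)=0$ otherwise. Put $A_a=\sum_w\tilde\cA(w)P_w$, which does not depend on $v\in\cF$.

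\begin{prop}\label{factor}
We have $\hat f_a=S_a^vA_a$. The series $\hat f_0$ is the same for all $v\in\cF$.
\end{prop}
\begin{proof}
A pair of low maps differing only at $a$ is determined by the union $S$ of their images. Split~\eqref{mob} for $f_a$ according to $S$. If some letter less than $\max S$ is not in $S$, then its last position is removable and has no effect, so the terms cancel. Thus only $S=[m_0+1]$ remains.

Cut $u$ just before the first occurrences of the images of the heads of the text cells and of the first address cell. Both maps come from standard occurrences exactly when each text piece contains $\ph_a(C)$ and $\psi_a(C)$ for its cell $C$, and the ending has $\cA=1$. So the alternating sum factors over these parts, as does $P_u$. Summing over one text piece gives $G_C^a$, by the insertion count in Lemma~\ref{bell} with the set of letters held fixed. This proves the first statement.

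The same argument factors $\hat f_0$. Each of its factors is independent of $v$, because permuting the variable letters gives a bijection between the pieces for any two versions of a window cell.
\end{proof}

\subsection{The address zone}

The high letters occur only a few times, so changing their images is cheap. We must show that this does not spoil~\eqref{addr}. It is important to retain the exact constant $2^N$.

\begin{prop}\label{ending}
We have $A_a=G_a+\sum_{j\ge1}A_{a,j}$, where $A_{a,j}$ is a linear combination of the $P_w$ for endings of length $|v^E|+N-1+j$. If $j\le J$ and $y$ is $2j$-distant, then
$$
|A_{a,j}|\le e^{-2j}k^{-10}\,2^N|P^E/H_a|.
$$
\end{prop}
\begin{proof}
Let $\cB(w)$ be the number of increasing maps on the high letters which, when combined with each of $\ph_a$ and $\psi_a$ on the low letters, give an occurrence of $v^E$ in $w$ sending all heads to first occurrences. The proof of Proposition~\ref{factor} shows that $\sum_w\tilde\cB(w)P_w=G_a$. So let $A_{a,j}$ be the sum of $(\tilde\cA-\tilde\cB)(w)P_w$ over the endings of the stated length. Only covered endings contribute.

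Let $\al,\be$ be occurrences as in the definition of $\cA$, and let $Z$ be the set of $N$ positions at which $\be$ uses the letter $a+1$. By~\eqref{mob}, $|(\tilde\cA-\tilde\cB)(w)|$ is at most $2^j$ times the number of possible pairs $(\al,Z)$.

Let $\bar v$ be $\ph_a(v^T)$ with $a+1$ inserted after the first $a$. Then $u=\bar vw$ is an RGF, and $\al$ extends to an occurrence of $v$ in it. Also, $|P_{\bar v}/P^T|$ and its reciprocal are $k^{O(1)}$. By Lemma~\ref{sync} for $v^E$, the extension $(u,\al)$ is tame, with $a+1$ as the exception in (T2). It has $j+N$ extra positions. If $j\ge D$, then $j+N\le2j$, there are at most $2^{j+N}$ choices of $Z$, and $|H_a|\le e^j$ for $|y|\le k$. In this case the result follows from Proposition~\ref{count}(a). For $|y|>k$ it follows from the case $|y|=k$ by the maximum principle applied to $A_{a,j}H_a/P^E$, whose degree at infinity is $1-j\le0$.

Now let $j<D$, and delete $Z$ from $u$ to get an extension $(u^-,\al)$ with $j$ extra positions. The intervals supplied by Lemma~\ref{sync} have length $O(LD)$, while the occurrences of $a$ in $v^E$ are at least $mK$ apart. So each interval contains at most one element of $Z$. An interval around a surviving extra position therefore keeps at least half of its extra positions, and $(u^-,\al)$ is still tame.

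Next we count the ways to restore $Z$. Let $p_1,\dots,p_N$ be the indices of $a$ in the address zone, and let $h_t$ be the number of extra positions of $u^-$ within $r^3$ of $\al(p_t)$. By Lemma~\ref{sync}, at most $h_t$ positions lie strictly between $\al(p_t)$ and $\be(p_t)$. So the number of ways is at most
$$
\prod_{t=1}^N2(1+h_t)\le2^{N+j}.
$$
The running maximum at $\be(p_t)$ is within $O(j)$ of the corresponding site, so $|P_u|=O(|P_{u^-}/H_a|)$.

Finally, suppose $a+1$ is the only surplus letter and $j<L$. Then there is only one possible map on the high letters, and~\eqref{heads} gives $\cA=\cB$ on every $w-X$. So all contributing extensions have $i\ge2$ or $j\ge L$. Apply Proposition~\ref{count}(b) in the first case. In the second, apply part (a) and use $2^{-L}k^{O(1)}\le k^{-\sqrt\rho}$. Since $\rho\to\infty$, this gives the stated bound.
\end{proof}

\section{Recovering the pattern}\label{spf}

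\subsection{Locating one letter}

For $v,v'\in\cF$ and a variable letter $a$, let $p_1<\dots<p_r$ and $p_1'<\dots<p_r'$ be its indices in the windows of $v$ and $v'$. Say that $a$ {\em separates} $v$ and $v'$ if, for some $l$, we have $p_t=p_t'$ for all $t>l$ and $|M_{p_l}-M_{p_l'}|\ge s^2$.

Let $T_d$ be the Chebyshev polynomial of degree $d$. The next proof uses its rapid growth just outside $[-1,1]$, a device familiar from Borwein, Erd\'elyi and K\'os~\cite{BEK}.

\begin{lem}\label{decode}
If $a$ separates $v$ and $v'$, then
$$
\max_{|y|=2Y}\big|S_a^{v'}/S_a^v-1\big|\ge\exp(-\la^4\sqrt r).
$$
\end{lem}
\begin{proof}
Put $W=b(D+1)$. There are numbers $c_t=c_l+(t-l)W$ such that $x_t=M_{p_t}-1$ and $x_t'=M_{p_t'}-1$ lie within $W/s$ of $c_t$. Note that $W/s\ge s^3$.

For a window cell $C$, the function $G_C^a$ depends only on the location of $C$ and the position of $a$ in it, if any. By Lemma~\ref{cell}, the presence of $a$ at $p_t$ multiplies it by $2(y-x_t)^{-1}(1+O(s/|y-x_t|))$. The windows with $t>l$ cancel exactly, so $S_a^{v'}/S_a^v=e^h$ with $h=h_1+\dots+h_l$. Here $h_t$ is analytic and $O(1)$ on and outside the circle $\gamma_t$ given by $|y-c_t|=2W/s$, and
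$$
h_t(y)=\log\frac{y-x_t}{y-x_t'}+O\left(\frac s{|y-c_t|}\right).
$$
In particular, $\frac1{2\pi\ii}\oint_{\gamma_l}h_l\,dy=x_l'-x_l+O(s)$, which has modulus at least $1$.

Let $\zeta=(y-c_l)/W$ and $d=\lceil3\sqrt r\rceil$, and define
$$
U_0=\frac{T_d(1+2(\zeta+1)/r)}{T_d(1+2/r)},\qquad U=1-(1-U_0^\la)^\la.
$$
The denominator of $U_0$ exceeds $100$. So $U_0(c_l)=1$ and $|U_0(c_t)|\le1/100$ for $t<l$. Also, $U_0=O(1)$ when $\zeta$ is within $2$ of $[-r-1,-1]$, so $U_0$ varies by $O(1/s)$ inside each circle. It follows that $|U-1|\le k^{-3}$ on $\gamma_l$, and $|U|\le k^{-3}$ on $\gamma_t$ for $t<l$. Therefore
$$
\frac1{2\pi\ii}\oint_{|y|=2Y}Uh\,dy=\sum_{t\le l}\frac1{2\pi\ii}\oint_{\gamma_t}Uh_t\,dy=x_l'-x_l+O(s).
$$
On $|y|=2Y$ we have $|U|\le\exp(O(\la^3\sqrt r))$. Hence $|h|\ge\exp(-O(\la^3\sqrt r))$ somewhere on this circle. Since $h=o(1)$ there, the lemma follows.
\end{proof}

\subsection{Isolating one site}

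Given a site $\si$, put $x=(y-\si)/(10Y)$. For $0\le j\le J$, let $\eta_j=(j+1)K/\la^2$ and let $\Gamma_j$ be the boundary of the region
$$
|\re x|\le1/5,\qquad|\im x|\le\eta_j/(10Y)+(\re x)^2.
$$
This contour encloses $[0,2Y]$. Its points are $2j$-distant, have modulus $O(Y)$, and are at least $\eta_j$ from $[0,Y]$.

\begin{lem}\label{test}
There is a polynomial $q(y)$ of degree $O(mN)$ such that $q(\si)=1$, the sum of $|q|$ over the other sites is at most $1/2$, and $\oint_{\Gamma_j}|q|\,|dy|=O(e^jK)$ for $j\le J$.
\end{lem}
\begin{proof}
Let $d$ be the least odd integer with $d\ge30Y/K$, and take
$$
q=\left(\frac{T_d(x)}{d\cdot x}\right)^2(1-x^2)^{8d}.
$$
At a site at distance $tK$ from $\si$ we have $|q|\le1/(9t^2)$. This gives the claim about the sum.

Put $\delta=\eta_j/(10Y)$. On $\Gamma_j$ we have $|1-x^2|^2\le1-(\re x)^2+5\delta^2$. Since $T_d(x)=\pm\sin(d\arcsin x)$, the first factor of $q$ is $O(e^{4d|\im x|}(1+d|x|)^{-2})$. Multiplying gives $|q|=O(e^{O(d\delta)}(1+d|x|)^{-2})$. As $d\delta=o(j+1)$, integration finishes the proof.
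\end{proof}

\begin{prop}\label{sep}
If some variable letter separates $v,v'\in\cF$, then $\#R_n(v)\ne\#R_n(v')$ for some $n$ with $k\le n\le k+J$.
\end{prop}
\begin{proof}
For each variable letter $a$, put
$$
\Phi_a=\frac{(S_a^v-S_a^{v'})\,y^{r+N}}{2^rP^TH_a}.
$$
By~\eqref{text}, this function vanishes at infinity, and its only poles in $|y|\ge Y/500$ are simple poles at sites of $a$. Let $c_\tau$ be its residue at the site $\tau$. On the circle $|y|=Y/500$ we have $|y/(y-\tau)|\le1/124$ for every site. So~\eqref{text} and Cauchy's formula give
\begin{equation}\label{pf}
\Phi_a=\sum_{\tau\text{ a site of }a}\frac{c_\tau}{y-\tau}+O(100^{-N})\qquad\text{for }|y|\ge Y/250.
\end{equation}
On $|y|=2Y$ we have $|y/(y-\tau)|\ge2/3$. Since $\la^4\sqrt r=o(N)$, Lemma~\ref{decode} shows that some $|\Phi_a|$ reaches $(2/3)^Ne^{-o(N)}$ on this circle. Choose, among the sites of all the letters, a site $\si$ for which $c=|c_\si|$ is largest. By~\eqref{pf}, $c\ge2^{-N}$. Take the contours $\Gamma_j$ and the polynomial $q$ for this site. Summing~\eqref{pf} over $a$ gives
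\begin{equation}\label{sumphi}
\sum_a|\Phi_a|=O(c\la^2/K)\qquad\text{on every }\Gamma_j.
\end{equation}

Now define
$$
Q=\frac{q\,y^{r+N}}{2^{r+N}P_v}\cdot\frac{y-Y-1}{y-m_0}.
$$
This is a polynomial of degree less than $k+J$. If the two patterns had equal avoidance counts for $k\le n\le k+J$, then Lemma~\ref{bell} would give $\hat\chi_v-\hat\chi_{v'}=O(y^{-k-J-1})$. The coefficient of $y^{-1}$ in $Q(\hat\chi_{v'}-\hat\chi_v)$ would then be zero. We will show that it is not.

Let $g_j'$ be the analogue of $g_j$ for $v'$. By~\eqref{decomp} and Propositions~\ref{factor} and~\ref{ending},
$$
\hat\chi_{v'}-\hat\chi_v=\sum_a(S_a^v-S_a^{v'})G_a+\sum_{j\ge1}\sum_a(S_a^v-S_a^{v'})A_{a,j}+\sum_{j\ge0}(g_j'-g_j).
$$
After multiplication by $Q$, the terms with $j>J$ are $O(y^{-2})$. The remaining terms are finitely many rational functions with poles in $[0,2Y]$. So the coefficient of $y^{-1}$ in each can be found by integrating over any of our contours.

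For the first sum use $\Gamma_0$. By~\eqref{addr}, the integrand is $\sum_aq\Phi_a(1+O(\la^2/L))$. Equations~\eqref{pf} and~\eqref{sumphi} and Lemma~\ref{test} show that it contributes
$$
\sum_\tau q(\tau)c_\tau+O(c\la^4/L)+O(k100^{-N}),
$$
which has modulus at least $c/2-o(c)$.

For the terms indexed by $j$ use $\Gamma_j$. By Proposition~\ref{ending} and~\eqref{sumphi}, the second sum contributes $O(\sum_je^{-j}k^{-10}c\la^2)=o(c)$. By Proposition~\ref{noise}, the third contributes
$$
O\Big(\sum_je^{-j}Kk^{r+N}k^{-3r/2}\Big)=o(2^{-N})=o(c).
$$
So the coefficient is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a set of patterns in $\cF$ having the same avoidance counts for $k\le n\le k+J$. By Proposition~\ref{sep}, no variable letter separates two of them. Fix a variable letter and reveal its indices in the order $p_r,p_{r-1},\dots,p_1$. At each step, any two possible values of the next $M_{p_l}$ differ by less than $s^2$. This leaves at most $s^3$ possibilities for $p_l$. So the set has at most $s^{3rm}\le s^{3k}$ elements.

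The number of different sequences of counts is therefore at least $b!^{rs}/s^{3k}$. Its logarithm is
$$
\big((1-\theta)(1-6\theta)-15\theta+o(1)\big)k\log k\ge(1-22\theta)k\log k
$$
for large $k$. Since $J=o(k)$ and $\theta$ can be arbitrarily small, the theorem follows.
\end{proof}

\section{Comments and open problems}

Several natural questions are left unanswered by these results.

\medskip

(1) {\bf Wilf collapse.} In the language of Albert, Jel\'inek and Opler~\cite{AJO}, RGFs would exhibit a Wilf collapse if $W_k=o(B_k)$. Theorem~\ref{main} rules out a collapse by a factor $k^{ck}$ for any $c>0$, but not by a smaller factor. Is $W_k\sim B_k$? A positive answer would require handling typical patterns, which have neither codes nor an address zone.

\medskip

(2) {\bf Klazar's containment.} Bloom and Saracino~\cite{BS} conjecture that there are very few Wilf equivalences under Klazar's definition. Our clock depends on letter maps preserving the order of first occurrences, so the proof does not carry over to that setting. Is there a substitute for it?

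\medskip

(3) {\bf Growth constants.} With $d=d(v)\ge1$ as in Theorem~\ref{growth}, does $\#R_n(v)^{1/n}/n^{1-1/d}$ always converge? If so, how many different limits occur among the patterns of length $k$?

\end{document}
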